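\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D^{1,2}}
\newcommand{\G}{\mathcal G}
\newcommand{\OU}{\mathsf P}
\newcommand{\e}{\mathsf e}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Lip}{Lip}
\def\<{\langle}
\def\>{\rangle}

\title{Curvature obstructions to Gaussian transport\\ on manifolds and loop spaces}
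\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether the Riemannian measures that satisfy the Gaussian functional inequalities are Lipschitz images of a Gaussian measure, whose dimension may be arbitrary or infinite. We construct metrics on $S^n$, with $\Ric\ge 1$ and bounded sectional curvature, for which every transport of a Gaussian measure onto the volume has Lipschitz constant at least $c\,n^{1/8}(\log n)^{-1/4}$. The bound holds even for the root mean square norm of the derivative. Thus Caffarelli's contraction theorem has no counterpart under a lower Ricci bound, even up to a universal constant and even with the Wiener space as source.

We also prove that, for the metric defined by stochastic parallel translation, the Brownian motion and the Brownian bridge can be Lipschitz images of a Gaussian measure only if the manifold is flat.
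\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,g)$ be a connected complete Riemannian manifold of dimension $n\ge2$ and $h$ a smooth function on it. Write $\Delta^h=\Delta+2\nabla h$ for the weighted Laplacian and $p^h_t$ for the kernel of $e^{t\Delta^h/2}$. Two measures attached to $\Delta^h$ behave in many ways like Gaussian measures.

The first is the normalised measure $e^{2h}dx$, when $\Ric-2\Hess h\ge g$. It satisfies the Poincar\'e, logarithmic Sobolev and isoperimetric inequalities of the standard Gaussian measure, with the same constants \cite{BE85,BL96}. The second is the law of the Brownian motion. For compact $M$ it satisfies Poincar\'e and logarithmic Sobolev inequalities for the metric on paths given by stochastic parallel translation \cite{Fan94,AE95,Hsu97}. The Brownian bridge is more delicate: its Poincar\'e inequality holds on hyperbolic spaces \cite{CLW10} and fails on some simply connected compact manifolds \cite{Ebe02}. These problems motivate the estimates on $\Hess\log p_t^h$ of X.-M. Li \cite{Li16}, who suggests reading the Poincar\'e inequality as a gauge of how far the bridge is from being Gaussian.

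On $\R^n$ the resemblance has a single cause. By Caffarelli's theorem \cite{Caf00}, if $-2\Hess h\ge I$ then the normalised measure $e^{2h}dx$ is the image of the standard Gaussian measure under a $1$-Lipschitz map, and such a map carries all the above inequalities at once. Kim and Milman \cite{KM12} built such maps from the heat flow. Their Lipschitz constant is governed by the Hessian of the logarithm of the solution. In this way Hessian estimates also give Lipschitz transports between suitable measures on one manifold, with constants depending on the full curvature tensor \cite{FMS24}. It is natural to ask whether the same cause operates in curved space:
\begin{quote}
\emph{Are these Riemannian measures Lipschitz images of a Gaussian measure, with a constant depending only on the quantities that enter the functional inequalities?}
\end{quote}

A Riemannian version of Caffarelli's theorem is asked for in \cite{Vil09}. E. Milman \cite{Mil18} conjectured two precise forms. One says that every metric on $S^n$ with $\Ric\ge g$ is a contraction of the round metric with $\Ric=g$, by a map preserving normalised volume. The other is the analogue for weighted metrics on $\R^n$, with a Gaussian source. Counterexamples appear in the recent preprints of Aryan \cite{Ary26} and Dudarov and Mikulincer \cite{DM26}, which are the closest results known to us. They concern a source of the same dimension as the target.

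For the transfer of dimension-free inequalities, however, the dimension of the source is irrelevant. Mikulincer and Shenfeld \cite{MS24} showed that much is gained in $\R^n$ by taking the Wiener space as source, and by asking for a bound on the derivative only in mean. In that generality a comparison of eigenvalues gives no obstruction. The first positive Ornstein--Uhlenbeck eigenvalue then has infinite multiplicity, so the comparison reduces to the Lichnerowicz bound.

We answer the question negatively in this generality, for both measures. Theorem \ref{thm-A} gives explicit metrics on $S^n$, with $\Ric\ge g$, such that every map $\phi$ from a Gaussian space whose law is the volume satisfies
\[
\E\|D\phi\|^2\ \ge\ c\,\frac{n^{1/4}}{\sqrt{\log n}} .
\]
In particular Milman's conjecture for spheres fails by a power of the dimension, whatever the dimension of the source sphere. Theorem \ref{thm-B} says that on a manifold that is not flat, neither the Brownian motion nor the Brownian bridge is a Lipschitz image of a Gaussian measure, with any constant. This includes the hyperbolic spaces, where the bridge does satisfy the Poincar\'e inequality.

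Both results have the same source. The Ricci curvature controls the damped parallel translation, which is only a conditional expectation of the derivative of a stochastic flow \cite{ELL99}. This suffices for first order inequalities. An actual map does more: it pulls back $2$-forms and commutes with $\dd$. If a $1$-form $\alpha$ is short and $\dd\alpha$ is large, the differential of a Lipschitz map must be nearly isotropic for $\dd\alpha$. This principle is familiar for maps into the Heisenberg group \cite{AK00}.

In finite dimensions we lengthen the orbits of a rotation group, as in the construction of the Berger spheres \cite{Bes87}. This imposes $\binom d2$ isotropy constraints at a small cost in Ricci curvature, and exact isotropy would leave only a fraction $1/d$ of the dimensions available. The main point, Proposition \ref{prop-var}, is a quantitative weak form of this rank bound that does not involve the dimension of the source. Its test forms are built from the Stein kernel of Malliavin calculus \cite{NP12}.

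On path space it is known that the Bismut tangent spaces are not closed under brackets \cite{CM96,Dri99}, and that the derivative of the It\^o map does not in general take values in them \cite{EL07}. We turn this into an obstruction for arbitrary maps, with no adaptedness assumed. The last step is a compactness argument in the spirit of \cite{DMN92}.

The paper is arranged as follows. \S\ref{sec-prelim} fixes notation and \S\ref{sec-main} states the results. The metrics are constructed in \S\ref{sec-metric}, the variance estimate is proved in \S\ref{sec-var}, and the two are combined in \S\ref{sec-sphere}. Paths and bridges are treated in \S\ref{sec-path}, which is independent of \S\S\ref{sec-metric}--\ref{sec-sphere}.

\section{Preliminaries}\label{sec-prelim}

Euclidean, Hilbert and Hilbert--Schmidt norms are written $|\cdot|$, and operator norms $\|\cdot\|$. For a random vector, $\Var\phi=\E|\phi-\E\phi|^2$.

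\subsection{Gaussian space}

Let $\gamma$ be the standard Gaussian product measure on $\R^{\mathbb N}$, and let $\E$ denote integration against it. Let $H=\ell^2$, with basis $(\e_i)$, and let $\G_N$ be the $\sigma$-algebra of the first $N$ coordinates. This covers the Wiener space, through a choice of orthonormal basis. It also covers $\R^N$, through functions of $N$ coordinates.

We write $D$ for the Malliavin derivative, $\DD$ for its domain in $L^2$, and $\OU_t$ for the Ornstein--Uhlenbeck semigroup. From \cite[Ch.~1]{Nua06} we use the chain rule, the locality of $D$, the inequality $\Var F\le\E|DF|^2$, the identity $D\OU_t=e^{-t}\OU_tD$, and the following two facts.

For $\beta\in\DD(H\otimes H)$ the divergence $\delta\beta\in L^2(H)$, defined by $\E\<\eta,\delta\beta\>=\E\<D\eta,\beta\>$, satisfies
\begin{equation}\label{skorokhod}
\E|\delta\beta|^2\le \E|\beta|^2+\E|D\beta|^2 .
\end{equation}
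Next, put $c_t=e^{-t}(1-e^{-2t})^{-1/2}$. Mehler's formula expresses $D\OU_tF$ and $D^2\OU_tF$ as $c_t$ and $c_t^2$ times Hermite coefficients of degree one and two. Bessel's inequality then gives, for vector valued $F$,
\begin{equation}\label{bessel}
|D\OU_tF|^2\le c_t^2\,\OU_t|F|^2,\qquad |D^2\OU_tF|^2\le 2c_t^4\,\OU_t|F|^2 .
\end{equation}

\begin{definition}
A measurable map $\phi:\R^{\mathbb N}\to M$ is \emph{differentiable} if there is a measurable field of bounded operators $D\phi:H\to T_\phi M$ such that $f(\phi)\in\DD$ and $D(f(\phi))=\dd f\circ D\phi$ for all $f\in C_c^\infty(M)$.
\end{definition}

A Lipschitz map $\R^N\to M$ is differentiable, with $\|D\phi\|\le\Lip(\phi)$. The next lemma is the weak form of $\dd(F\dd G)=\dd F\wedge\dd G$.

\begin{lemma}\label{lem-ibp}
Let $F,G\in\DD$ with $F$ bounded. Let $\beta\in\DD(H\otimes H)$ be bounded and skew-symmetric. Then
\[
\E\<DF\otimes DG,\beta\>=\E\big[F\,\<DG,\delta\beta\>\big].
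\]
\end{lemma}

\begin{proof}
For smooth cylindrical $F,G$ with bounded derivatives, $D(F\,DG)=DF\otimes DG+F\,D^2G$, and the last term is symmetric. In general approximate $F$ and $G$ in $\DD$ by such functions $F_k,G_k$, taking $F_k=\OU_{1/k}\E[F|\G_k]$, which is uniformly bounded. Then $DF_k\otimes DG_k\to DF\otimes DG$ in $L^1$ and $F_kDG_k\to F\,DG$ in $L^2$.
\end{proof}

\subsection{Brownian motions, bridges and the gradient on paths}

Suppose that the $h$-Brownian motion, the diffusion generated by $\frac12\Delta^h$, does not explode. Let $\PP$ be its law on $C([0,T];M)$ when started at $x_0$, and let $(\mathcal F_t)$ be the natural filtration. Its horizontal lift to the orthonormal frame bundle $OM$ solves
\begin{equation}\label{frame}
du_t=\sum_{a=1}^n H_a(u_t)\circ dB^a_t+\widetilde{\nabla h}(u_t)\,dt .
\end{equation}
Here the $H_a$ are the standard horizontal vector fields and $\widetilde{\nabla h}$ is the horizontal lift of $\nabla h$. Both $u$ and the Brownian motion $B$ are adapted functionals of the path.

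Let $F=f(x_{r_1},\dots,x_{r_k})$ with $f\in C_c^\infty(M^k)$ and $0=r_0<r_1<\dots<r_k$. The gradient of $F$ in the Bismut tangent space has norm given by
\begin{equation}\label{grad}
|\nabla F|^2=\sum_{i=1}^k(r_i-r_{i-1})|p_i|^2,\qquad p_i=\sum_{j\ge i}u_{r_j}^{-1}\nabla_jf .
\end{equation}
The gradient used for the Brownian bridge is the orthogonal projection of $\nabla F$ onto the tangent vectors that vanish at time $T$. Its norm is therefore at most $|\nabla F|$.

\section{Main results}\label{sec-main}

Put
\[
d_n=\big\lfloor n^{1/4}(\log n)^{-1/2}\big\rfloor ,
\]
and let $\vol$ denote normalised Riemannian volume.

\begin{theorem}\label{thm-A}
The following hold for all sufficiently large $n$.
\begin{enumerate}
\item There is a real analytic metric $g$ on $S^n$, with $\Ric\ge g$ and $|\Sec|\le1/d_n$, such that every differentiable map $\phi:\R^{\mathbb N}\to(S^n,g)$ with law $\vol$ satisfies
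\[
\E\|D\phi\|^2>d_n/600 .
\]
More strongly, if $\phi$ is any differentiable map with $\E\|D\phi\|^2\le d_n/600$, then there is a set $C\subset S^n$ with $\vol(C)\le e^{-n/16}$ and $\gamma(\phi\in C)\ge1-n^{-1/2}$.
\item There are a complete metric $g$ on $\R^{n+1}$, with a pole and with $|\Sec|\le 1/d_n$, and a smooth function $h$ with $\Ric-2\Hess h\ge g$, with the following property. Every differentiable map $\phi$ whose law is the normalised weighted volume $e^{2h}dx$ satisfies $\E\|D\phi\|^2>d_n/600$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor-sphere}
Let $g$ be as in Theorem \ref{thm-A}(1), and let $N\ge2$. Every Lipschitz map from the round sphere $S^N$ of Ricci curvature $1$ to $(S^n,g)$ that preserves normalised volume has Lipschitz constant greater than $\sqrt{d_n/600}$.
\end{corollary}

On $(S^n,g)$ the damped parallel translation satisfies $\|W_t\|^2\le e^{-t}$. The derivative flows of which it is a conditional expectation cannot be kept bounded, however the equation is chosen.

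\begin{corollary}\label{cor-flow}
Let $g$ be as in Theorem \ref{thm-A}(1). Let $F_t$ be the flow of any stochastic differential equation with smooth coefficients and generator $\frac12\Delta_g$. Then
\[
\int_0^4\sup_x\E\|T_xF_s\|^2\,ds>d_n/600 .
\]
\end{corollary}

\subsection{Conditions on path space}

Let $\mu$ be a probability measure on $C([0,T];M)$, let $T_0\in(0,T]$, and let $X:\R^{\mathbb N}\to C([0,T];M)$ be measurable with law $\mu$.
\begin{enumerate}
\item[\underline{\bf C1}.] On $\mathcal F_{T_0}$ we have $\mu\le C\,\PP$ for some constant $C$. For some $t\in(0,T_0)$ the law of $x_t$ under $\mu$ has full support in $M$.
\item[\underline{\bf C2}.] There are $p>2$ and $\Lambda\in L^p(\gamma)$ such that, for every $F$ as in (\ref{grad}) with $r_k\le T_0$,
\[
F\circ X\in\DD,\qquad |D(F\circ X)|\le\Lambda\,|\nabla F|\circ X\quad\text{a.s.}
\]
\end{enumerate}

\begin{remark}
\underline{\bf C1} holds for $\PP$. It also holds, with any $T_0<T$, for the $h$-Brownian bridge ending at $y_0$. Indeed the density is $p^h_{T-T_0}(x_{T_0},y_0)/p^h_T(x_0,y_0)$, and $p^h_s(\cdot,y_0)$ is bounded by the maximum principle. The condition survives conditioning the bridge on a homotopy class, and weighting by $e^{-\int V}$ with $V$ bounded.

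With $\Lambda$ constant, \underline{\bf C2} is the Lipschitz property that transfers functional inequalities from $\gamma$ to $\mu$. It is implied by the same property for the gradient of the bridge.
\end{remark}

\begin{theorem}\label{thm-B}
If \underline{\bf C1} and \underline{\bf C2} hold, then $M$ is flat. Conversely, if $M$ is flat and $h=0$, then the Brownian motion and the Brownian bridge in each homotopy class are images of $\gamma$ under maps satisfying \underline{\bf C2} with $\Lambda=1$.
\end{theorem}

\section{A twisted metric: curvature estimates}\label{sec-metric}

Fix integers $d\ge2$, $m\ge1$, $m'\ge0$ and a number $\kappa>0$. Let $V=(\R^m)^d\times\R^{m'}$, with points $x=(x_1,\dots,x_d,x')$. We call $x_1,\dots,x_d$ the rows of $x$. For $a<b$ let $J_{ab}$ be the skew-symmetric operator with
\[
\<J_{ab}x,u\>=\<x_a,u_b\>-\<x_b,u_a\> .
\]
Note that $\sum_{a<b}|J_{ab}u|^2\le(d-1)|u|^2$. At a point $x$ put $\xi_{ab}=J_{ab}x$ and $\alpha_{ab}(u)=\<\xi_{ab},u\>$, and define
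\begin{equation}\label{metric}
g_x(u,u)=|u|^2+\kappa^2|\alpha(u)|^2,\qquad |\alpha(u)|^2=\sum_{a<b}\alpha_{ab}(u)^2 .
\end{equation}
This metric is complete, since it dominates the Euclidean one. It is invariant under $x\mapsto-x$ and under the action of $O(d)$ on the rows. In this section $\<\cdot,\cdot\>$ is always the Euclidean product.

Let $Q\le I$ be the inverse of the matrix of $g_x$, and set
\[
N_u=\kappa^2\sum_{a<b}\alpha_{ab}(u)J_{ab},\qquad \mathcal K(u,v)=g(R(u,v)v,u).
\]
Since $\<\xi_{ab},x\>=0$, we have $Qx=x$ and $N_x=0$.

\begin{lemma}\label{lem-curv}
The Christoffel symbols of $g$ are $\Gamma(u,v)=Q(N_uv+N_vu)$, and
\begin{equation}\label{curv}
\mathcal K(u,v)=-3\kappa^2\sum_{a<b}\<J_{ab}u,v\>^2+\big|Q^{1/2}(N_uv+N_vu)\big|^2-4\<QN_uu,N_vv\> .
\end{equation}
\end{lemma}

\begin{proof}
For constant vector fields $u,v,z$,
\[
\partial_ug(v,z)=\kappa^2\sum_{a<b}\big(\<J_{ab}u,v\>\alpha_{ab}(z)+\alpha_{ab}(v)\<J_{ab}u,z\>\big).
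\]
Koszul's formula and skew-symmetry give $g(\Gamma(u,v),z)=\<N_uv+N_vu,z\>$. For any metric on a vector space,
\[
\mathcal K(u,v)=\partial_u\partial_vg(u,v)-\tfrac12\partial_u^2g(v,v)-\tfrac12\partial_v^2g(u,u)+|\Gamma(u,v)|_g^2-g(\Gamma(u,u),\Gamma(v,v)).
\]
Here each of the first three terms, with its sign, equals $-\kappa^2\sum_{a<b}\<J_{ab}u,v\>^2$.
\end{proof}

\begin{lemma}\label{lem-ric}
On $(V,g)$ we have
\[
\Ric\ge-5d\kappa^2g,\qquad |\Sec|\le10\kappa^2,\qquad \mathcal K(u,x)\le0,\qquad g\le\Hess\tfrac12|x|^2\le2g .
\]
The origin is a pole.
\end{lemma}

\begin{proof}
By $O(d)$-invariance we may work at a point whose rows are orthogonal. Put $\lambda_a=|x_a|^2$. The vectors $\xi_{ab}$ are then orthogonal, with $|\xi_{ab}|^2=\lambda_a+\lambda_b$. Hence
\begin{equation}\label{Qxi}
Q\xi_{ab}=\frac{\xi_{ab}}{1+\kappa^2(\lambda_a+\lambda_b)} .
\end{equation}

\emph{Ricci curvature.} Sum (\ref{curv}) over a $g$-orthonormal basis $(v_i)$, for which $\sum v_i\otimes v_i=Q$. The first term contributes at least $-3\kappa^2(d-1)|u|^2$. The second is nonnegative. The third contributes $-4\<N_uu,QY\>$, where
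\[
Y=\sum_iN_{v_i}v_i=\kappa^2\sum_{a<b}J_{ab}Q\xi_{ab}.
\]
By (\ref{Qxi}), $Y'=0$ and the rows of $Y$ are
\[
Y_a=-\sum_{b\ne a}\frac{\kappa^2}{1+\kappa^2(\lambda_a+\lambda_b)}\;x_a .
\]
So $Y$ is orthogonal to every $\xi_{ab}$, and $QY=Y$. The rows $Y_a$ are mutually orthogonal, and
\[
|Y_a|\le(d-1)\frac{\kappa^2\sqrt{\lambda_a}}{1+\kappa^2\lambda_a}\le\frac{(d-1)\kappa}2 .
\]
Bessel's inequality gives
\[
\sum_{a<b}\<J_{ab}u,Y\>^2\le2\sum_{a,b}\<u_a,Y_b\>^2\le\tfrac12(d-1)^2\kappa^2|u|^2 .
\]
Therefore
\[
4|\<N_uu,Y\>|\le2\sqrt2\,(d-1)\kappa^2\cdot\kappa|\alpha(u)|\,|u|\le\sqrt2\,(d-1)\kappa^2g(u,u).
\]
The Ricci bound follows, since $3+\sqrt2<5$.

\emph{Sectional curvature.} Let $u,v$ be $g$-orthonormal. Then $\sum_{a<b}\<J_{ab}u,v\>^2\le2$. The operator $N_u$ acts on the rows by a skew-symmetric $d\times d$ matrix, so $\|N_u\|\le\kappa^2|\alpha(u)|\le\kappa$. Now (\ref{curv}) gives $-10\kappa^2\le\mathcal K(u,v)\le8\kappa^2$.

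\emph{Radial curvature.} We have $N_x=0$ and $N_ux=\kappa^2\sum\alpha_{ab}(u)\xi_{ab}$. By (\ref{Qxi}), $|Q^{1/2}N_ux|^2\le\kappa^2|\alpha(u)|^2$. Hence $\mathcal K(u,x)\le-2\kappa^2|\alpha(u)|^2$.

\emph{Hessian.} Using $Qx=x$,
\[
\Hess\tfrac12|x|^2(u,u)=|u|^2-\<x,\Gamma(u,u)\>=|u|^2-2\<x,N_uu\>=|u|^2+2\kappa^2|\alpha(u)|^2 .
\]
Finally $\Gamma(x,x)=0$. So the Euclidean rays from the origin are geodesics and $\exp_0$ is the identity.
\end{proof}

\begin{lemma}\label{lem-sphere}
Let $\dim V=n+1$, and give $\Sigma=\{|x|=\rho\}$ the metric induced by $g$. Then
\[
\Ric_\Sigma\ge\Big(\frac{n-1}{\rho^2}-5d\kappa^2\Big)g,\qquad |\Sec_\Sigma|\le10\kappa^2+\frac4{\rho^2}.
\]
\end{lemma}

\begin{proof}
The $g$-gradient of $\frac12|x|^2$ is $x$, of $g$-length $|x|$. So $\nu=x/\rho$ is the unit normal. By Lemma \ref{lem-ric} the shape operator $S$ has its eigenvalues in $[1/\rho,2/\rho]$. The Gauss equation gives the sectional bound. It also gives
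\[
\Ric_\Sigma(u,u)=\Ric(u,u)-\mathcal K(u,\nu)+g\big(((\operatorname{tr}S)S-S^2)u,u\big).
\]
Here $\mathcal K(u,\nu)\le0$, and the eigenvalues of $(\operatorname{tr}S)S-S^2$ are at least $(n-1)/\rho^2$.
\end{proof}

\section{Variance estimates for almost horizontal maps}\label{sec-var}

Let $\phi=(\phi_1,\dots,\phi_d)$ take values in $(\R^m)^d$ and satisfy $\|D\phi\|\le L$. The Poincar\'e inequality gives $\Var\phi\le dm\,L^2$. We show that the factor $d$ is essentially lost when $\phi$ also pulls back the forms $\alpha_{ab}$ to short forms.

\begin{proposition}\label{prop-var}
Let $\phi\in\DD((\R^m)^d)$ with $|\phi|\le\rho$. Let $\Lambda\in L^2(\gamma)$ and put $L^2=\E\Lambda^2$. Suppose that almost surely
\[
\|D\phi\|\le\Lambda,\qquad \kappa|\eta_{ab}|\le\Lambda\quad(a<b),
\]
where $\eta_{ab}=\sum_{l=1}^m(\phi_a^lD\phi_b^l-\phi_b^lD\phi_a^l)$. For $\epsilon>0$ put $\ell=-\log(1-e^{-2\epsilon})$. Then
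\begin{equation}\label{var}
\frac1m\big(\Var\phi-\epsilon\,dm\,L^2\big)_+^2\ \le\ 3L^2\rho^2+\frac{2(1+\ell)\,d^{3/2}}{\kappa}\,L^2\rho .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the test map.} Let
\[
\Psi=\int_\epsilon^\infty(\OU_t\phi-\E\phi)\,dt,\qquad A=D\phi,\qquad \tilde A=D\Psi .
\]
Write $A_a,\tilde A_a:H\to\R^m$ for the blocks corresponding to the rows. By (\ref{bessel}), and since $\int_0^\infty c_t\,dt=\pi/2$ and $\int_\epsilon^\infty c_t^2\,dt=\ell/2$, we have the pointwise bounds
\begin{equation}\label{testbounds}
|\tilde A|\le\frac\pi2\rho,\qquad |D\tilde A|\le\frac{\rho\,\ell}{\sqrt2}.
\end{equation}
Also $\|\tilde A\|\le\int_0^\infty e^{-t}\OU_t\Lambda\,dt$, so that $\E\|\tilde A\|^2\le L^2$.

Let $\phi^{(k)}$ be the component of $\phi$ in the $k$-th chaos. Then
\begin{equation}\label{sigma}
\sigma:=\E\<A,\tilde A\>=\sum_{k\ge1}e^{-k\epsilon}\,\E|\phi^{(k)}|^2\ \ge\ \Var\phi-\epsilon\,\E|A|^2\ \ge\ \Var\phi-\epsilon\,dm\,L^2 .
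\end{equation}

\emph{Step 2: a pointwise inequality.} Define skew-symmetric elements of $H\otimes H$ by
\[
\Omega_{ab}=A_a^*A_b-A_b^*A_a,\qquad \beta_{ab}=\tilde A_a^*\tilde A_b-\tilde A_b^*\tilde A_a ,
\]
where $A_a^*A_b=\sum_lD\phi^l_a\otimes D\phi^l_b$. Let $S_{ab}=A_a\tilde A_b^*$ be the $m\times m$ blocks of the matrix $A\tilde A^*$. Expanding in coordinates,
\[
\<A_a^*A_b,\tilde A_a^*\tilde A_b\>=\<S_{aa},S_{bb}\>,\qquad \<A_b^*A_a,\tilde A_a^*\tilde A_b\>=\<S_{ba},S_{ab}\>.
\]
Hence
\[
\sum_{a<b}\<\Omega_{ab},\beta_{ab}\>=\sum_{a,b}\<\Omega_{ab},\tilde A_a^*\tilde A_b\>=\Big|\sum_aS_{aa}\Big|^2-\sum_{a,b}\<S_{ba},S_{ab}\> .
\]
The $m\times m$ matrix $\sum_aS_{aa}$ has trace $\<A,\tilde A\>$, so the first term is at least $\<A,\tilde A\>^2/m$. The last sum is at most $|A\tilde A^*|^2\le\Lambda^2|\tilde A|^2$. Taking expectations and using Jensen's inequality and (\ref{testbounds}),
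\begin{equation}\label{lower}
\sum_{a<b}\E\<\Omega_{ab},\beta_{ab}\>\ \ge\ \frac{\sigma^2}m-\frac{\pi^2}4L^2\rho^2 .
\end{equation}

\emph{Step 3: integration by parts.} By (\ref{testbounds}), $\beta_{ab}$ is bounded and lies in $\DD(H\otimes H)$. Lemma \ref{lem-ibp} gives
\[
\E\<\Omega_{ab},\beta_{ab}\>=\E\<\eta_{ab},\delta\beta_{ab}\>.
\]
We have $|\beta_{ab}|\le\|\tilde A\|(|\tilde A_a|+|\tilde A_b|)$ and $|D\beta_{ab}|\le2\|\tilde A\|(|D\tilde A_a|+|D\tilde A_b|)$. Therefore
\[
\sum_{a<b}|\beta_{ab}|^2\le2d\,\|\tilde A\|^2|\tilde A|^2,\qquad \sum_{a<b}|D\beta_{ab}|^2\le8d\,\|\tilde A\|^2|D\tilde A|^2 .
\]
By (\ref{skorokhod}) and (\ref{testbounds}),
\[
\sum_{a<b}\E|\delta\beta_{ab}|^2\le d\,L^2\rho^2\Big(\frac{\pi^2}2+4\ell^2\Big).
\]
By hypothesis $\sum_{a<b}\E|\eta_{ab}|^2\le d^2L^2/(2\kappa^2)$. The Cauchy--Schwarz inequality now yields
\[
\sum_{a<b}\E\<\Omega_{ab},\beta_{ab}\>\le\frac{2(1+\ell)\,d^{3/2}}\kappa L^2\rho .
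\]
Together with (\ref{sigma}) and (\ref{lower}), this proves (\ref{var}).
\end{proof}

\section{Spheres and manifolds with a pole}\label{sec-sphere}

Let $n$ be large, and choose
\begin{equation}\label{param}
d=d_n,\qquad n+1=dm+m'\ \ (0\le m'<d),\qquad \kappa^2=\frac1{20d},\qquad \rho^2=\frac n2 .
\end{equation}
By Lemma \ref{lem-ric}, $(V,g)$ has $\Ric\ge-\frac14g$ and $|\Sec|\le\frac1{2d}$. By Lemma \ref{lem-sphere}, the sphere $\Sigma=\{|x|=\rho\}$ has $\Ric_\Sigma\ge g$ and $|\Sec_\Sigma|\le1/d$.

\begin{lemma}\label{lem-half}
For $n$ large, every differentiable map $\phi:\R^{\mathbb N}\to(V,g)$ with $|\phi|\le\rho$ and $\E\|D\phi\|^2\le d/600$ has Euclidean variance $\Var\phi<\rho^2/2$.
\end{lemma}

\begin{proof}
Let $\Lambda=\|D\phi\|$, computed with the metric $g$, and let $L^2=\E\Lambda^2$. By (\ref{metric}), the map $\bar\phi=(\phi_1,\dots,\phi_d)$ satisfies the hypotheses of Proposition \ref{prop-var}.

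Suppose that $\Var\phi\ge\rho^2/2=n/4$. By the Poincar\'e inequality the last $m'$ coordinates have total variance at most $m'L^2\le d^2\le\sqrt n$. Take $\epsilon=1/(16d)$. For large $n$,
\[
\Var\bar\phi-\epsilon\,dm\,L^2\ge\frac n4-\sqrt n-\frac{n+1}{16}\ge\frac n8,\qquad 1+\ell\le1+\log(16d)\le\log n .
\]
Since $m\le(n+1)/d$, the left side of (\ref{var}) is at least $nd/65$. Since $d^2\log n\le\sqrt n$, the right side is at most
\[
L^2\Big(\tfrac32n+2\sqrt{10}\,\sqrt n\,d^2\log n\Big)\le8nL^2 .
\]
Thus $L^2\ge d/520$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}]
(1) Take $(S^n,g)=\Sigma$. The volume is invariant under $x\mapsto-x$. So a map with law $\vol$ has mean zero and variance $\rho^2$, and Lemma \ref{lem-half} gives the first claim.

Now let $\phi$ be any differentiable map into $\Sigma$ with $\E\|D\phi\|^2\le d/600$. Then $|\E\phi|^2=\rho^2-\Var\phi>\rho^2/2$. Put
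\[
f(x)=\<x,\E\phi\>/|\E\phi|,\qquad C=\{f\ge\rho/2\}.
\]
The function $f$ is $1$-Lipschitz for $g$ and has mean zero under $\vol$. As $\Ric_\Sigma\ge g$, Gaussian concentration \cite[Ch.~5]{BGL14} gives $\vol(C)\le e^{-\rho^2/8}=e^{-n/16}$. On the other hand $\E f(\phi)>\rho/\sqrt2$ and $\Var f(\phi)\le d/600$. Chebyshev's inequality gives $\gamma(\phi\notin C)\le d/n\le n^{-1/2}$.

(2) Take $(V,g)$ and $h=-\frac12|x|^2$. By Lemma \ref{lem-ric}, the origin is a pole and $\Ric-2\Hess h\ge\frac74g$. The normalised weighted volume $\nu$ has Lebesgue density proportional to $e^{-|x|^2}\sqrt{\det g_x}$.

The function $\det g_x$ is even, and it is nondecreasing along rays from the origin. So $\nu$ is symmetric, and $|x|$ is stochastically larger under $\nu$ than under the normalised Lebesgue density $e^{-|x|^2}$. Under the latter, $|x|^2$ has mean and variance $(n+1)/2$. Hence $\nu(|x|\ge0.9\rho)\to1$ as $n\to\infty$.

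Choose a smooth function $\chi$ with $0\le\chi'\le1$, $\chi\le\rho$, and $\chi(s)=s$ for $s\le0.9\rho$. Put $\Pi(x)=\chi(|x|)\,x/|x|$. The map $\Pi$ is $1$-Lipschitz for $g$. Indeed, radial and spherical directions are $g$-orthogonal, radial vectors are multiplied by $\chi'$, and $g_{sx}(su,su)\le g_x(u,u)$ for $0\le s\le1$.

Let $\phi$ have law $\nu$, and suppose that $\E\|D\phi\|^2\le d/600$. Cutting off at infinity shows that $\Pi\circ\phi$ is differentiable, with the same bound. It has mean zero and variance at least $0.81\rho^2\,\nu(|x|\ge0.9\rho)>\rho^2/2$. This contradicts Lemma \ref{lem-half}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-sphere}]
The source sphere has radius $\sqrt{N-1}$. The map $w\mapsto\sqrt{N-1}\,w/|w|$ sends the Gaussian measure on $\R^{N+1}$ to its normalised volume. This map lies in $\DD$, and its derivative has mean square norm $(N-1)\,\E|w|^{-2}=1$. Compose it with the given map and apply Theorem \ref{thm-A}(1).
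\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-flow}]
Write the equation as $dx_t=\sigma(x_t)\circ dB_t+b(x_t)dt$, so that $\sigma\sigma^*$ is the identity. Put $\phi=x_4$.

For a unit vector $e$, the function $f=\<\cdot,e\>$ is $1$-Lipschitz and has mean zero. Since $\Ric_\Sigma\ge g$, the function $e^{2\Delta}f$ is $e^{-2}$-Lipschitz, and it also has mean zero. By Myers' theorem, $|e^{2\Delta}f|\le\pi e^{-2}\sqrt n<\sqrt n/2$. Thus $|\E\phi|^2<\rho^2/2$, that is, $\Var\phi>\rho^2/2$. Lemma \ref{lem-half} gives $\E\|D\phi\|^2>d/600$.

In the direction of a Cameron--Martin path $\xi$, the derivative of $\phi$ is $\int_0^4T_{x_s}F_{s,4}\,\sigma(x_s)\dot\xi_s\,ds$, where $F_{s,t}$ is the flow from time $s$ to time $t$. So $\|D\phi\|^2\le\int_0^4\|T_{x_s}F_{s,4}\|^2ds$. The flow $F_{s,4}$ is independent of $x_s$ and has the law of $F_{4-s}$, which gives the claim.
\end{proof}

\section{Path spaces and Brownian bridges}\label{sec-path}

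Throughout this section we assume \underline{\bf C1} and \underline{\bf C2}. We regard $u_s$ and $B_s$, for $s\le T_0$, as random variables on Gaussian space, by composing them with $X$. Let $(e_a)$ be the standard basis of $\R^n$.

\subsection{Basic estimates}

\begin{lemma}\label{lem-theta}
For $s\le T_0$ the map $X_s$ is differentiable. Put $\vartheta_s=u_s^{-1}DX_s:H\to\R^n$. For $0=r_0<\dots<r_k\le T_0$, almost surely,
\begin{equation}\label{H1}
\sum_{i=1}^k\frac{|\vartheta_{r_i}\xi-\vartheta_{r_{i-1}}\xi|^2}{r_i-r_{i-1}}\le\Lambda^2|\xi|^2\qquad\text{for all }\xi\in H .
\end{equation}
\end{lemma}

\begin{proof}
If $y\in C_c^\infty(M;\R^n)$ is a chart on an open set $U$, put $DX_s=(\dd y)^{-1}D(y(X_s))$ on $\{X_s\in U\}$. By the chain rule and the locality of $D$, these definitions are consistent, and $\vartheta_0=0$. For the same reason, in the notation of (\ref{grad}),
\[
\<D(F\circ X),\xi\>=\sum_i\<p_i,\vartheta_{r_i}\xi-\vartheta_{r_{i-1}}\xi\>.
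\]
Apply \underline{\bf C2} to a countable family of functions $f$ whose differentials are dense in every cotangent space of $M^k$. Then (\ref{H1}) follows by duality.
\end{proof}

Fix $t\in(0,T_0)$. For large $j$ let $\epsilon_j=2^{-j}$ and $s_j=t+\epsilon_j$, so that $s_{j-1}-s_j=\epsilon_j$. For $\varphi\in C_c^\infty(OM)$ define
\[
\zeta_j=\frac{B_{s_{j-1}}-B_{s_j}}{\sqrt{\epsilon_j}},\qquad
\Xi_j=\frac{\vartheta_{s_{j-1}}-\vartheta_{s_j}}{\sqrt{\epsilon_j}},\qquad
Z_j[\varphi]=\frac{\varphi(u_{s_{j-1}})-\varphi(u_{s_j})}{\sqrt{\epsilon_j}} .
\]
We view $f\in C_c^\infty(M)$ as a function on $OM$, and write
\[
f_a=H_af=\dd f(ue_a),\qquad f_{ab}=H_bf_a=\Hess f(ue_a,ue_b).
\]

\begin{lemma}\label{lem-incr}
The following hold under $\gamma$.
\begin{enumerate}
\item[(a)] For every $q<\infty$, $\zeta_j$ is bounded in $L^q$, and $Z_j[\varphi]-\sum_aH_a\varphi(u_t)\zeta_j^a\to0$ in $L^q$.
\item[(b)] If $Y\in L^r$ for some $r>1$, then $\E[Y\zeta_j^a]\to0$ and $\E[Y\zeta_j^a\zeta_j^b]\to\delta_{ab}\,\E Y$.
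\item[(c)] We have $\|\Xi_j\|\le\Lambda$, $\|\vartheta_s\|\le\Lambda\sqrt s$ and $\|\vartheta_{s_j}-\vartheta_t\|\le\Lambda\sqrt{\epsilon_j}$. Moreover $\Xi_j\xi\to0$ almost surely for each $\xi\in H$.
\item[(d)] For $f\in C_c^\infty(M)$, each $Z_j[f]$ is bounded and lies in $\DD$, and
\begin{equation}\label{DZ}
DZ_j[f]=\sum_af_a(u_{s_{j-1}})\,\Xi_j^a+\sum_aZ_j[f_a]\,\vartheta^a_{s_j}.
\end{equation}
This sequence is bounded in $L^{p'}$ for every $p'<p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under $\PP$, part (a) follows from It\^o's formula for (\ref{frame}) and the Burkholder--Davis--Gundy inequality, because all the coefficients that occur are bounded. It passes to $\mu$ by \underline{\bf C1}.

Under $\PP$ the $\zeta_j$ are independent standard Gaussian vectors. So $(\zeta^a_j)_j$ and $(\zeta_j^a\zeta_j^b-\delta_{ab})_j$ are orthogonal sequences that are bounded in every $L^q$, and they tend weakly to zero in every $L^q(\PP)$, $q<\infty$. To get (b), condition $Y$ on the path up to time $T_0$ and multiply by the bounded density $d\mu/d\PP$.

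Part (c) follows from (\ref{H1}), which also gives $\sum_j|\Xi_j\xi|^2\le\Lambda^2|\xi|^2$. Part (d) follows from $D(f(X_s))=\sum_af_a(u_s)\vartheta_s^a$, parts (a) and (c), and H\"older's inequality.
\end{proof}

\subsection{The curvature vanishes on the range of the derivative}

\begin{proposition}\label{prop-iso}
For every $t\in(0,T_0)$, almost surely $R(DX_t\,\xi,DX_t\,\xi')=0$ for all $\xi,\xi'\in H$.
\end{proposition}

\begin{proof}
Fix $f,\tilde f\in C_c^\infty(M)$ and indices $i,i'$. Let $\psi$ be a smooth cylindrical function that is bounded together with its derivatives. Put
\[
\beta=\psi\,(\e_i\otimes\e_{i'}-\e_{i'}\otimes\e_i),\qquad v=DX_t\,\e_i,\qquad v'=DX_t\,\e_{i'} .
\]
The vector $\delta\beta$ lies in the span of $\e_i$ and $\e_{i'}$, and it has moments of all orders. By Lemma \ref{lem-ibp},
\begin{equation}\label{ibpZ}
\E\big\<DZ_j[f]\otimes DZ_j[\tilde f],\beta\big\>=\E\big[Z_j[f]\,\<DZ_j[\tilde f],\delta\beta\>\big].
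\end{equation}

By dominated convergence $\Xi_j\e_i\to0$ in $L^2$. So Lemma \ref{lem-incr} gives
\[
Z_j[f]=\dd f(u_t\zeta_j)+o(1),\qquad \<DZ_j[f],\e_i\>=\Hess f(v,u_t\zeta_j)+o(1).
\]
The first error tends to zero in every $L^q$, and the second in $L^2$. The same holds with $\tilde f$ or $i'$. Products of two components of $\vartheta_t$ lie in $L^{p/2}$, and $p/2>1$. We may therefore pass to the limit in (\ref{ibpZ}) by Lemma \ref{lem-incr}(b). With the $1$-form $\omega=\Hess\tilde f(\nabla f,\cdot)$, the limit is
\begin{equation}\label{limit}
\E\Big[\psi\big(\<\nabla_v\nabla f,\nabla_{v'}\nabla\tilde f\>-\<\nabla_{v'}\nabla f,\nabla_v\nabla\tilde f\>\big)\Big]=\E\big[\omega(DX_t\,\delta\beta)\big].
\end{equation}

The form $\omega$ is a finite sum of forms $f'\dd f''$ with $f',f''\in C_c^\infty(M)$. By Lemma \ref{lem-ibp} again, the right side of (\ref{limit}) equals $\E[\psi\,\dd\omega(v,v')]$. Since $\omega(v)=\<\nabla_v\nabla\tilde f,\nabla f\>$,
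\[
\dd\omega(v,v')=\<R(v,v')\nabla\tilde f,\nabla f\>+\<\nabla_v\nabla f,\nabla_{v'}\nabla\tilde f\>-\<\nabla_{v'}\nabla f,\nabla_v\nabla\tilde f\> .
\]
Comparing with (\ref{limit}) gives $\E[\psi\,\<R(v,v')\nabla\tilde f,\nabla f\>]=0$. Now $\psi$, $i$ and $i'$ are arbitrary, and countably many gradients span every tangent space.
\end{proof}

\subsection{Non-degeneracy}

The increments of $X$ fluctuate in every direction. The next lemma deduces that the range of $\vartheta_s$ cannot stay in a hyperplane that moves regularly with $s$.

\begin{lemma}\label{lem-nondeg}
Fix $t\in(0,T_0)$. Let $a_j$ and $a$ be random vectors in $\R^n$ such that
\begin{enumerate}
\item[(i)] $a_j^*\vartheta_{s_j}=0$ almost surely;
\item[(ii)] $a_j\to a$ in probability;
\item[(iii)] the sequence $K_j=|a_{j-1}-a_j|/\sqrt{\epsilon_j}$ is tight.
\end{enumerate}
Then $a=0$ almost surely.
\end{lemma}

\begin{proof}
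Let $\Pi_N$ be the orthogonal projection of $H$ onto the closed span of $\{\e_i:i>N\}$. Since $\vartheta_t$ has finite rank, $\|\vartheta_t\Pi_N\|\to0$ almost surely and in $L^p$. By (i),
\[
a_{j-1}^*\Xi_j=-\epsilon_j^{-1/2}(a_{j-1}-a_j)^*\vartheta_{s_j}.
\]
Hence
\begin{equation}\label{small}
|a^*\Xi_j\Pi_N|\le|a-a_{j-1}|\,\Lambda+K_j\big(\|\vartheta_t\Pi_N\|+\Lambda\sqrt{\epsilon_j}\big).
\end{equation}
This tends to zero in probability when first $j\to\infty$ and then $N\to\infty$.

Suppose that $\gamma(a\ne0)>0$. Choose $y\in C_c^\infty(M;\R^n)$ such that, with positive probability, $a\neq0$ and the matrix $Y(u_t)$ is invertible, where $Y(u)=\dd y\circ u$. On this event let $c$ be the unit vector for which $b=Y(u_t)^*c$ is a positive multiple of $a$. Elsewhere put $c=b=0$. Then $b$ is bounded and $\E|b|^2>0$. By (\ref{small}) and the bound $|b^*\Xi_j\Pi_N|\le|b|\Lambda$,
\[
\lim_N\limsup_j\E|b^*\Xi_j\Pi_N|^2=0 .
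\]

Write $Z_j=Z_j[y]\in\R^n$. By (\ref{DZ}),
\[
c^*DZ_j\Pi_N=b^*\Xi_j\Pi_N+c^*\big(Y(u_{s_{j-1}})-Y(u_t)\big)\Xi_j\Pi_N+c^*Z_j[Y]\,\vartheta_{s_j}\Pi_N .
\]
As $j\to\infty$ the second term tends to zero in $L^2$. By H\"older's inequality, the upper limit of the $L^2$ norm of the third is at most a constant times the $L^p$ norm of $\|\vartheta_t\Pi_N\|$.

Put $c_N=\E[c|\G_N]$. Then $c_N\to c$ in every $L^q$, $q<\infty$, while $DZ_j$ is bounded in $L^{p'}$ for some $p'>2$. It follows that
\begin{equation}\label{upper}
\lim_N\limsup_j\E|c_N^*DZ_j\Pi_N|^2=0 .
\end{equation}

Now freeze the first $N$ coordinates, so that $c_N$ is constant, and apply the Poincar\'e inequality in the remaining ones:
\begin{equation}\label{condP}
\E\big|c_N^*\big(Z_j-\E[Z_j|\G_N]\big)\big|^2\le\E|c_N^*DZ_j\Pi_N|^2 .
\end{equation}
By Lemma \ref{lem-incr}, $Z_j$ is bounded in $\DD$ and tends weakly to zero in $L^2$. On the finite dimensional Gaussian space $\R^N$ the inclusion $\DD\subset L^2$ is compact. Hence $\E[Z_j|\G_N]\to0$ strongly in $L^2$ as $j\to\infty$.

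By Lemma \ref{lem-incr}(a) and (b), the left side of (\ref{condP}) therefore converges to $\E|Y(u_t)^*c_N|^2$ as $j\to\infty$. This tends to $\E|b|^2>0$ as $N\to\infty$, which contradicts (\ref{upper}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
Let $\chi\in C_c^\infty(M)$. For indices $k,l$ define a skew-symmetric matrix $\mathsf R(u)$ by
\[
z^*\mathsf R(u)z'=\chi\,\<R(uz,uz')ue_k,ue_l\>,\qquad z,z'\in\R^n .
\]
Its entries lie in $C_c^\infty(OM)$. We apply Lemma \ref{lem-nondeg} twice.

First fix $t\in(0,T_0)$ and an index $i$, and take
\[
a_j=\mathsf R(u_{s_j})\vartheta_{s_j}\e_i,\qquad a=\mathsf R(u_t)\vartheta_t\e_i .
\]
Condition (i) is Proposition \ref{prop-iso} at time $s_j$. Conditions (ii) and (iii) follow from Lemma \ref{lem-incr}(a) and (c), because
\[
\epsilon_j^{-1/2}(a_{j-1}-a_j)=Z_j[\mathsf R]\,\vartheta_{s_{j-1}}\e_i+\mathsf R(u_{s_j})\,\Xi_j\e_i .
\]
So $a=0$. Thus $\mathsf R(u_t)\vartheta_t=0$ almost surely, for every $t\in(0,T_0)$.

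Next fix $z\in\R^n$, and take $a_j=\mathsf R(u_{s_j})z$ and $a=\mathsf R(u_t)z$. Condition (i) holds by skew-symmetry and the conclusion just obtained, at time $s_j$. Conditions (ii) and (iii) hold by Lemma \ref{lem-incr}(a). So $\mathsf R(u_t)=0$ almost surely.

As $\chi$, $k$ and $l$ are arbitrary, the curvature tensor vanishes at $X_t$ almost surely. Taking the time $t$ from \underline{\bf C1}, at which the law of $X_t$ has full support, we conclude that $R\equiv0$.

Conversely, a complete flat manifold is a quotient of $\R^n$. Its Brownian motion is the projection of $\tilde x_0+w_s$, where $w$ is the Wiener process. Its bridge in a given homotopy class is the projection of $\tilde x_0+w_s+\frac sT(\tilde y_0-\tilde x_0-w_T)$, for the corresponding lifts $\tilde x_0,\tilde y_0$ of the end points. In the two cases $\vartheta_s\xi$ equals $\xi_s$ and $\xi_s-\frac sT\xi_T$ respectively. Both maps are contractions of the Cameron--Martin space, so \underline{\bf C2} holds with $\Lambda=1$.
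\end{proof}

\subsection*{Summary}

A lower Ricci bound gives the Gaussian functional inequalities, but it does not give a dimension-free Gaussian transport. This is so even in mean square and even from the Wiener space. On path and loop spaces any curvature at all excludes such a transport.

Several things are not proved here. We do not claim that the exponent in Theorem \ref{thm-A} is optimal. We do not know whether a Lipschitz bound depending only on $n$ exists, or whether a two-sided Ricci bound restores a dimension-free one. Theorem \ref{thm-B} does not decide the Poincar\'e inequality on any loop space. It shows that in curved space this inequality, when it holds, does not come from a Lipschitz transport of a Gaussian measure.

\end{document}
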